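# Inference for Tucker Tensor PCA: A Short Proof without Series Expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Zhang and Zhou proved a Berry–Esseen bound for the squared sin-theta loss of the subspace estimates that two power iterations produce in Tucker low-rank tensor PCA. We give a short, self-contained proof of their theorem. The first iterate is replaced by a surrogate that depends only on the part of the noise lying in the target subspace. The leading term of the second iterate then becomes an exactly Gaussian matrix, and operator norm bounds control everything else. No series for the spectral projector is used, and no third-order term has to be analyzed. The resulting bound is stronger than the original, since it contains neither the condition number nor a logarithm. It also holds when the unknown parameters are estimated from the data.

## 1. Introduction

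Multiway data are often modeled as a low-rank tensor observed in noise. The singular subspaces of that tensor carry its latent structure, so one wants confidence regions for them as well as point estimates. The basic setting is *tensor principal component analysis (PCA)*,

$$
\mathcal A=\mathcal T+\mathcal Z\in\mathbb R^{p_1\times p_2\times p_3},\tag{1.1}
$$

where $\mathcal T$ is a fixed tensor of Tucker rank $(r_1,r_2,r_3)$ with singular subspaces $U_1,U_2,U_3$, and $\mathcal Z$ has independent $N(0,\sigma^2)$ entries.

The main theorem of Xia, Zhang and Zhou [18, Theorem 1] concerns the estimate $\hat U_j$ obtained by running two power iterations from any rate-optimal starting point. It shows that $\|\sin\Theta(\hat U_j,U_j)\|_{\rm F}^2$ is approximately normal, with no debiasing. The difficulty is dependence. Both iterations reuse the same noise, and the starting point may be an arbitrary function of it. This paper removes that dependence in a single step.

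### 1.1. Summary of the Main Results

Write $p=\max_jp_j$ and $r=\max_jr_j$. Let $\Lambda_j$ be the diagonal matrix of nonzero singular values of the $j$th matricization of $\mathcal T$, and let $\lambda$ be the smallest entry on the diagonals of $\Lambda_1,\Lambda_2,\Lambda_3$. Define

$$
S_j=\frac{\|\sin\Theta(\hat U_j,U_j)\|_{\rm F}^2-p_j\sigma^2\|\Lambda_j^{-1}\|_{\rm F}^2}{\sqrt{2p_j}\,\sigma^2\|\Lambda_j^{-2}\|_{\rm F}},
\qquad
\Delta=\frac{(pr)^{3/2}}{(\lambda/\sigma)^2}+\frac{r^{3/2}}{\sqrt p}.\tag{1.2}
$$

We prove that the Kolmogorov distance between $S_j$ and $N(0,1)$ is $O(\Delta)$, plus the probability that the initialization fails. This implies [18, Theorem 1] in full. A short additional argument gives the same bound with estimated $\sigma$ and $\Lambda_j$, which implies [18, Theorem 2].

The proof uses one linear algebra lemma, one lemma on the size of the noise, and the classical Berry–Esseen theorem. Both lemmas are proved here.

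### 1.2. Related Prior Work

The closest work is [18], which contains the only earlier proof of the theorem known to us. That proof applies Xia's infinite series for spectral projectors [16] to both iterations and takes error bounds for the iterates from [19]. It then isolates the terms of third order in the noise and shows by separate conditioning arguments that each is negligible.

We keep three of its ingredients: the linear approximation of the first iterate, the independence of orthogonal blocks of a Gaussian tensor, and the final normal approximation of a weighted chi-square sum. The difference is that we leave the linear approximation inside an orthonormal frame and never multiply it out. As a result, independence is needed only once.

Among related results, Luo et al. [9] give deterministic error bounds for orthogonal iteration, and Agterberg and Zhang [3] give a row-wise first-order expansion under heteroskedastic noise. Agterberg [2] proves a central limit theorem for the sin-theta loss in a common subspace model, treating third-order terms by decoupling and nets. Huang et al. [7] and Wu and Zhou [15] study power iteration by Gaussian conditioning along its trajectory. That method does not directly cover a starting point that depends arbitrarily on the data.

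Our tools have familiar origins. Replacing an iterate by a nearby one that ignores part of the noise is the leave-one-out principle (see, e.g., [1]); here we leave out an entire orthogonal complement. Conditioning on the signal block is standard for spiked models [11]. The graph coordinates of Section 2 go back at least to Stewart [12]. Lemma 1 combines multiplicative perturbation, as in [8], with the fact that one of the two singular subspaces of a block triangular matrix moves only to second order [10]; see also [4]. Lemma 2 is known in substance [13, 17, 19].

### 1.3. Organization

Section 2 fixes notation and lists the standard facts we use. Section 3 presents the procedure, the theorems and a proof sketch. Section 4 discusses scope. Complete proofs are in Appendix A.

## 2. Notation and Preliminaries

We write $\|\cdot\|$ for the spectral norm (the Euclidean norm on vectors), $\|\cdot\|_{\rm F}$ for the Frobenius norm, and $\Phi$ for the standard normal distribution function. The set of $n\times d$ matrices with orthonormal columns is $\mathbb O_{n,d}$. For $U,\hat U\in\mathbb O_{n,d}$, the diagonal matrix $\Theta(\hat U,U)$ holds the principal angles, whose cosines are the singular values of $U^\top\hat U$.

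Given a mode $j$, the other two modes are always called $k<l$. Let $A_j,T_j,Z_j$ be the $j$th matricizations of $\mathcal A,\mathcal T,\mathcal Z$. Their columns are ordered so that $\mathcal A\times_kR_k^\top\times_lR_l^\top$ has $j$th matricization $A_j(R_k\otimes R_l)$. Taking $U_j\in\mathbb O_{p_j,r_j}$ to be the left singular vectors of $T_j$, we have

$$
T_j=U_j\Lambda_jV_j^\top(U_k\otimes U_l)^\top,\qquad V_j\in\mathbb O_{r_kr_l,\,r_j}.\tag{2.1}
$$

Let $U_{j\perp}$ be an orthonormal complement of $U_j$, and put $\mathcal P_j^\perp=U_{j\perp}U_{j\perp}^\top$.

**Graph coordinates.** For $X_j\in\mathbb R^{p_j\times r_j}$ with $U_j^\top X_j=0$, set

$$
U_j[X_j]=(U_j+X_j)(I+X_j^\top X_j)^{-1/2}\in\mathbb O_{p_j,r_j}.
$$

If $\|\sin\Theta(\hat U_j,U_j)\|<1$, then $\hat U_j$ has the same range as $U_j[X_j]$ for a unique such $X_j$, namely $X_j=\hat U_j(U_j^\top\hat U_j)^{-1}-U_j$. We call it the *coordinate* of $\hat U_j$. Since $U_j^\top U_j[X_j]=(I+X_j^\top X_j)^{-1/2}$, the singular values of $X_j$ are the tangents of the principal angles. Therefore

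$$
0\le\|X_j\|_{\rm F}^2-\|\sin\Theta(\hat U_j,U_j)\|_{\rm F}^2\le\|X_j\|^2\|X_j\|_{\rm F}^2.\tag{2.2}
$$

Since $U_j+X_j=U_j[X_j](I+X_j^\top X_j)^{1/2}$, we also have

$$
\|U_j[X_j]-U_j-X_j\|=\sqrt{1+\|X_j\|^2}-1\le\tfrac12\|X_j\|^2.\tag{2.3}
$$

**Standard facts.** A matrix is *standard Gaussian* if its entries are independent $N(0,1)$.

- **(F1)** A standard Gaussian $n\times d$ matrix $G$ has $\mathbb E\|G\|\le\sqrt n+\sqrt d$. For $t\ge0$, with probability at least $1-2e^{-t^2/2}$, all its singular values lie within $\sqrt d+t$ of $\sqrt n$ when $n\ge d$. In particular, $\|G\|\le\sqrt n+\sqrt d+t$ with that probability for all $n,d$ [14, Theorem 5.32 and Corollary 5.35].
- **(F2)** The unit sphere of $\mathbb R^n$ contains a $\tau$-net with at most $(1+2/\tau)^n$ points [14, Lemma 5.2].
- **(F3)** If $Y_i$ are independent and centered, and $s^2=\sum_i\mathbb EY_i^2>0$, then $\sup_x|\mathbb P(\sum_iY_i\le sx)-\Phi(x)|\le6s^{-3}\sum_i\mathbb E|Y_i|^3$ [6, Section XVI.5].

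## 3. Inference for Principal Components of a Tucker Low-rank Tensor

### 3.1. Estimating Procedure

We analyze the procedure of [18], which consists of two rounds of higher-order orthogonal iteration [5].

**Algorithm 1.** Start from $\hat U_j^{(0)}\in\mathbb O_{p_j,r_j}$, $j=1,2,3$. For $t=0,1$ and each $j$, set

$$
\hat U_j^{(t+1)}=\text{the leading $r_j$ left singular vectors of }A_j\big(\hat U_k^{(t)}\otimes\hat U_l^{(t)}\big).
$$

Output $\hat U_j=\hat U_j^{(2)}$.

The range of each update depends only on the ranges of the previous iterates, so we may choose their orthonormal bases freely.

### 3.2. Inference for Tensor PCA

The starting point may depend on $\mathcal A$ in any way. As in [18], only its accuracy is restricted.

**Assumption 1.** For some constants $K,c_1,C_1>0$, the event

$$
\mathcal E_0=\Big\{\max_j\|\sin\Theta(\hat U_j^{(0)},U_j)\|\le K\sigma\sqrt p/\lambda\Big\}
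$$

has probability at least $1-C_1e^{-c_1p}$.

**Theorem 1 (Normal approximation).** *In model (1.1), suppose that Assumption 1 holds and that $\min_jp_j\ge c_0p$ for a constant $c_0>0$. There is a constant $C$, depending only on $c_0$ and $K$, such that for $j=1,2,3$,*

$$
\sup_{x\in\mathbb R}\big|\mathbb P(S_j\le x)-\Phi(x)\big|\le C_1e^{-c_1p}+C\left(\frac{(pr)^{3/2}}{(\lambda/\sigma)^2}+\frac{r^{3/2}}{\sqrt p}\right).
$$

**Remark 1.** Theorem 1 of [18] assumes in addition that $\max_j\|\Lambda_j\|/\lambda\le\kappa_0$ and $\lambda/\sigma\ge C_0(p^{3/4}+\kappa_0^2p^{1/2})$. Its bound on the same quantity is

$$
C_1e^{-c_1p}+C_2\left(\frac{\kappa_0^6(pr)^{3/2}}{(\lambda/\sigma)^2}+\frac{\kappa_0^2\sqrt{p\log p}}{\lambda/\sigma}\right)+C_3\frac{r^{3/2}}{\sqrt p}.
$$

Because $\kappa_0\ge1$, that result follows from the theorem above.

For inference in practice, $\sigma$ and $\Lambda_j$ must be estimated. Following [18], let $\hat\Lambda_j$ be the diagonal matrix of the top $r_j$ singular values of $A_j(\hat U_k\otimes\hat U_l)$. With $\hat{\mathcal P}_j=\hat U_j\hat U_j^\top$, let

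$$
\hat\sigma=\big\|\mathcal A-\mathcal A\times_1\hat{\mathcal P}_1\times_2\hat{\mathcal P}_2\times_3\hat{\mathcal P}_3\big\|_{\rm F}\big/\sqrt{p_1p_2p_3}.
$$

Define $\hat S_j$ by replacing $\sigma,\Lambda_j$ with $\hat\sigma,\hat\Lambda_j$ in $S_j$.

**Theorem 2 (Estimated parameters).** *Theorem 1 remains true with $\hat S_j$ in place of $S_j$.*

Taking $x=z_\alpha=\Phi^{-1}(1-\alpha)$ gives the following.

**Corollary 1 (Confidence region).** *Under the conditions of Theorem 1, the set*

$$
\Big\{U\in\mathbb O_{p_j,r_j}:\ \|\sin\Theta(\hat U_j,U)\|_{\rm F}^2\le p_j\hat\sigma^2\|\hat\Lambda_j^{-1}\|_{\rm F}^2+z_\alpha\sqrt{2p_j}\,\hat\sigma^2\|\hat\Lambda_j^{-2}\|_{\rm F}\Big\}
$$

*contains $U_j$ with probability within $C_1e^{-c_1p}+C\Delta$ of $1-\alpha$.*

### 3.3. Proof Sketch

Take $j=1$, $\sigma=1$ and $r$ bounded, and put $\varepsilon=\sqrt p/\lambda$. The loss has size $\varepsilon^2$ and fluctuations of size $\varepsilon^2/\sqrt p$. We therefore need to approximate it with relative error $o(p^{-1/2})$.

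*Step 1.* One iteration started from $(\hat U_k,\hat U_l)$ produces the coordinate $\mathcal P_j^\perp Z_j(\hat U_k\otimes\hat U_l)V_j\Lambda_j^{-1}$, up to relative error $O_{\mathbb P}(\varepsilon^2+1/\lambda)$. Replacing $\hat U_k,\hat U_l$ by the true subspaces costs relative error $O(\varepsilon)$. This is too much for the second iteration, but acceptable for the first.

*Step 2.* The first iterates are thus within $O(\varepsilon^2)$ of explicit orthonormal surrogates. We substitute these into the second iteration at relative cost $O(\varepsilon^2)$.

*Step 3.* The surrogates for modes 2 and 3 depend only on $U_1^\top Z_1$. In the second iteration they multiply the independent block $U_{1\perp}^\top Z_1$, so the product is exactly standard Gaussian.

*Step 4.* The loss is now a weighted chi-square sum, up to relative error $O_{\mathbb P}(\varepsilon^2+1/\lambda)$. This error is negligible when $\lambda\gg p^{3/4}$.

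The two supporting lemmas follow. In the first, $\Lambda^{-1}$ factors out exactly, which is why the condition number never appears.

**Lemma 1.** *Let $U\in\mathbb O_{n,d}$ and $V\in\mathbb O_{q,d}$, and let $\Lambda$ be a $d\times d$ diagonal matrix with diagonal entries at least $\lambda>0$. Suppose that $M=U\Lambda B+W\in\mathbb R^{n\times q}$, where*

$$
U^\top W=0,\qquad\beta:=\|B-V^\top\|\le\tfrac12,\qquad\delta:=\|W\|/\lambda\le\tfrac14.
$$

*Then the leading $d$ left singular vectors of $M$ span the range of $U+WJ\Lambda^{-1}$ for some $J$ with $\|J-V\|\le4\beta+6\delta^2$.*

**Lemma 2.** *Let $\sigma=1$ and $r^2\le p$. There is an event $\mathcal E_1$ of probability at least $1-7e^{-2p}$ on which, for every $j$ and all $R_k\in\mathbb R^{p_k\times r_k}$ and $R_l\in\mathbb R^{p_l\times r_l}$,*

$$
\|Z_j(U_k\otimes U_l)\|\le4\sqrt p,\qquad\|Z_j(R_k\otimes R_l)\|\le10\sqrt{pr}\,\|R_k\|\,\|R_l\|.
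$$

## 4. Discussion

The proof shows that every iterate after the initial one stays close to the same surrogate. Hence (A.7) below holds simultaneously for all $t\ge2$, with the same Gaussian matrix. Theorems 1 and 2 therefore remain valid if Algorithm 1 runs for any number $t\ge2$ of iterations, even a number chosen from the data.

Step 3 relies on the rotation invariance of Gaussian noise. The separate theorems of [18] on sub-Gaussian noise, tensor regression, orthogonally decomposable tensors and entrywise inference are not treated here.

## Appendix A. Proofs

### A.1. Proof of Theorem 1

By scaling and symmetry, it suffices to take $\sigma=1$ and to bound the error for $S_1$. Put $\varepsilon=\sqrt p/\lambda$. Below, $C$ denotes constants that depend only on $c_0$ and $K$.

We may assume that $\Delta\le c$ for a sufficiently small $c=c(c_0,K)\le1$, since otherwise the theorem holds with the constant $1/c$. Then

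$$
r\varepsilon^2\le c,\qquad r^2\le p,\qquad r_1\le p_1/2.
$$

Let $\mathcal E=\mathcal E_0\cap\mathcal E_1$. Steps 1 and 2 are deterministic and take place on $\mathcal E$.

For a triple of coordinates $X=(X_1,X_2,X_3)$, write

$$
\|X\|=\max_j\|X_j\|,\qquad Q_j(X)=U_k[X_k]\otimes U_l[X_l].
$$

The matrix $Q_j(X)$ has orthonormal columns, and $Q_j(0)=U_k\otimes U_l$. Let $\mathcal X$ be the set of triples with $\|X\|\le\max(2K,5)\,\varepsilon$.

**Step 1: one iteration.** Let $X,X'\in\mathcal X$. By (2.3), for each mode $i$,

$$
\|U_i[X_i]-U_i[X_i']\|\le\|X-X'\|+C\varepsilon^2,\qquad\|U_i^\top U_i[X_i]-I\|\le C\varepsilon^2.
$$

Changing one Kronecker factor at a time and using Lemma 2, we get

$$
\|Z_jQ_j(X)-Z_jQ_j(X')\|\le C\sqrt{pr}\,\big(\|X-X'\|+\varepsilon^2\big),\qquad\|Q_j(0)^\top Q_j(X)-I\|\le C\varepsilon^2.\tag{A.1}
$$

Taking $X'=0$ and using $\sqrt r\,\varepsilon\le1$ gives

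$$
\|Z_jQ_j(X)-Z_jQ_j(0)\|\le C\sqrt{pr}\,\varepsilon,\qquad\|Z_jQ_j(X)\|\le C\sqrt p.\tag{A.2}
$$

An iteration started from $X$ takes the leading left singular vectors of $A_jQ_j(X)$. By (2.1), this matrix equals $U_j\Lambda_jB+W$, where

$$
B=V_j^\top Q_j(0)^\top Q_j(X)+\Lambda_j^{-1}U_j^\top Z_jQ_j(X),\qquad W=\mathcal P_j^\perp Z_jQ_j(X).
$$

Define

$$
\eta_j=r\varepsilon^2+\|U_j^\top Z_jQ_j(0)\|/\lambda .
$$

Lemma 2 gives $\eta_j\le r\varepsilon^2+4\varepsilon\le5\sqrt r\,\varepsilon$. By (A.1) and (A.2),

$$
\beta=\|B-V_j^\top\|\le C\varepsilon^2+\frac{\|U_j^\top Z_jQ_j(0)\|+C\sqrt{pr}\,\varepsilon}{\lambda}\le C\eta_j,\qquad\delta=\frac{\|W\|}{\lambda}\le C\varepsilon.\tag{A.3}
$$

Both quantities are at most $C\sqrt c$, so Lemma 1 applies. The new coordinate is $X_j^+=WJ\Lambda_j^{-1}$ with $\|J-V_j\|\le C\eta_j$. Since $\|W\|\le C\sqrt p$,

$$
\big\|X_j^+\Lambda_j-\mathcal P_j^\perp Z_jQ_j(X)V_j\big\|\le C\sqrt p\,\eta_j,\qquad\|X_j^+\Lambda_j\|\le C\sqrt p.\tag{A.4}
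$$

**Step 2: replacing the first iterate by a surrogate.** Define, on the whole probability space,

$$
\tilde X_j=\mathcal P_j^\perp Z_jQ_j(0)V_j\Lambda_j^{-1},\qquad H=U_{1\perp}^\top Z_1Q_1(\tilde X)V_1.\tag{A.5}
$$

On $\mathcal E$ we have $\|\tilde X\|\le4\varepsilon$, so $\tilde X\in\mathcal X$. For every $X\in\mathcal X$, (A.2) and (A.4) give

$$
\|X^+-\tilde X\|\le\frac{C\sqrt p\,\max_j\eta_j+C\sqrt{pr}\,\varepsilon}{\lambda}\le C\sqrt r\,\varepsilon^2.\tag{A.6}
$$

For small $c$ the right side is at most $\varepsilon$, so $X^+\in\mathcal X$.

Let $X^{(t)}$ be the coordinates of the $t$th iterate. On $\mathcal E_0$, the sines of the initial angles are at most $K\varepsilon\le1/2$, so their tangents are at most $2K\varepsilon$. Thus $X^{(0)}\in\mathcal X$, and hence $X^{(1)},X^{(2)}\in\mathcal X$.

By (A.6), $\|X^{(1)}-\tilde X\|\le C\sqrt r\,\varepsilon^2$. Then (A.1) gives

$$
\|Z_1Q_1(X^{(1)})-Z_1Q_1(\tilde X)\|\le C\sqrt p\,r\varepsilon^2\le C\sqrt p\,\eta_1 .
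$$

Combining this with (A.4) at $X=X^{(1)}$ yields the key estimate

$$
\big\|X_1^{(2)}\Lambda_1-U_{1\perp}H\big\|\le C\sqrt p\,\eta_1.\tag{A.7}
$$

It remains to pass from coordinates to the loss. Put

$$
D=\|\sin\Theta(\hat U_1,U_1)\|_{\rm F}^2,\qquad\mu=\|\Lambda_1^{-1}\|_{\rm F}^2,\qquad Y=X_1^{(2)}\Lambda_1,\qquad Y_0=U_{1\perp}H.
$$

By (A.4) and (A.2), both $\|Y\|$ and $\|Y_0\|$ are at most $C\sqrt p$. So (A.7) gives

$$
\Big|\|X_1^{(2)}\|_{\rm F}^2-\|H\Lambda_1^{-1}\|_{\rm F}^2\Big|=\Big|\operatorname{tr}\big(\Lambda_1^{-2}(Y^\top Y-Y_0^\top Y_0)\big)\Big|\le\mu\,(\|Y\|+\|Y_0\|)\,\|Y-Y_0\|\le Cp\mu\eta_1.
$$

Moreover $\|X_1^{(2)}\|_{\rm F}^2\le\|Y\|^2\mu\le Cp\mu$ and $\|X_1^{(2)}\|^2\le C\varepsilon^2\le C\eta_1$. By (2.2), on $\mathcal E$,

$$
\big|D-\|H\Lambda_1^{-1}\|_{\rm F}^2\big|\le Cp\mu\eta_1,\qquad D\le Cp\mu.\tag{A.8}
$$

**Step 3: the law of $H$.** We no longer restrict to $\mathcal E$. Let $\mathcal F$ be the $\sigma$-field generated by $U_1^\top Z_1$, or equivalently by $\mathcal Z\times_1U_1^\top$.

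Both $Z_2(U_1\otimes U_3)$ and $Z_3(U_1\otimes U_2)$ contract the first mode of $\mathcal Z$ with $U_1$. Hence $\tilde X_2$ and $\tilde X_3$ are $\mathcal F$-measurable, and so is $Q_1(\tilde X)V_1$, which has orthonormal columns. On the other hand, $U_{1\perp}^\top Z_1$ is standard Gaussian and independent of $\mathcal F$.

Conditionally on $\mathcal F$, therefore, $H$ is a standard Gaussian $m\times r_1$ matrix, where $m=p_1-r_1$. This conditional law is nonrandom, so $H$ is standard Gaussian and independent of $\mathcal F$. In particular, $H$ is independent of $\eta_1$, which is $\mathcal F$-measurable.

**Final step: normal approximation.** Write $\Lambda_1=\operatorname{diag}(\lambda_1,\dots,\lambda_{r_1})$ and $\nu=\|\Lambda_1^{-2}\|_{\rm F}$, and set

$$
S^*=\frac{\|H\Lambda_1^{-1}\|_{\rm F}^2-m\mu}{\sqrt{2m}\,\nu}=\frac1{\sqrt{2m}\,\nu}\sum_{h=1}^m\sum_{i=1}^{r_1}\lambda_i^{-2}(H_{hi}^2-1).
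$$

The double sum has variance $2m\nu^2$. Its third absolute moments add up to at most $Cm\sum_i\lambda_i^{-6}\le Cm\nu^3$. Since $m\ge c_0p/2$, (F3) gives

$$
\sup_x|\mathbb P(S^*\le x)-\Phi(x)|\le C/\sqrt p.\tag{A.9}
$$

Let $\rho=\sqrt{p_1/m}$, so that $\rho S_1=(D-p_1\mu)/(\sqrt{2m}\,\nu)$. By Cauchy–Schwarz, $\mu\le\sqrt r\,\nu$. Hence (A.8) shows that on $\mathcal E$,

$$
|\rho S_1-S^*|\le\frac{(Cp\eta_1+r_1)\mu}{\sqrt{2m}\,\nu}\le\xi:=C\Big(\sqrt{pr}\,\eta_1+\frac{r^{3/2}}{\sqrt p}\Big).\tag{A.10}
$$

The matrix $U_1^\top Z_1Q_1(0)$ is standard Gaussian of size $r_1\times r_2r_3$, so its expected norm is at most $2r$ by (F1). Consequently

$$
\mathbb E\big[\sqrt{pr}\,\eta_1\big]\le\frac{(pr)^{3/2}}{\lambda^2}+\frac{2r^{3/2}\sqrt p}{\lambda}\le2\Delta.
$$

The last step holds because $r^{3/2}\sqrt p/\lambda$ is the geometric mean of the two terms of $\Delta$. Thus $\mathbb E\xi\le C\Delta$.

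By (A.10), for every $x$,

$$
\mathbb P(S^*\le\rho x-\xi)-\mathbb P(\mathcal E^c)\le\mathbb P(S_1\le x)\le\mathbb P(S^*\le\rho x+\xi)+\mathbb P(\mathcal E^c).
$$

By Step 3, $\xi$ is independent of $S^*$. Conditioning on $\xi$, and using (A.9) and the fact that $\Phi$ is 1-Lipschitz, we obtain

$$
|\mathbb P(S_1\le x)-\Phi(\rho x)|\le\mathbb P(\mathcal E^c)+\mathbb E\xi+C/\sqrt p.
$$

Finally,

$$
|\Phi(\rho x)-\Phi(x)|\le(\rho-1)\sup_y|y|\,\Phi'(y)\le Cr/p,\qquad\mathbb P(\mathcal E^c)\le C_1e^{-c_1p}+7e^{-2p}.
$$

Each of $1/\sqrt p$, $r/p$ and $e^{-2p}$ is at most $\Delta$, which completes the proof. ∎

### A.2. Proof of Theorem 2

We keep the notation and reductions of Section A.1. Shrink $\mathcal E$ by also requiring

$$
\big|\|\mathcal Z\|_{\rm F}-\sqrt{p_1p_2p_3}\big|\le3\sqrt p.
$$

By (F1) with $d=1$, this removes probability at most $2e^{-2p}$. We work on the smaller event.

*The singular values.* Apply the decomposition of Step 1 at $X=X^{(2)}$. The squared diagonal entries $\hat\lambda_i^2$ of $\hat\Lambda_1$ are the top eigenvalues of $B^\top\Lambda_1^2B+W^\top W$. The nonzero eigenvalues of the first summand are those of $\Lambda_1BB^\top\Lambda_1$, and

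$$
(1-\beta)^2\Lambda_1^2\preceq\Lambda_1BB^\top\Lambda_1\preceq(1+\beta)^2\Lambda_1^2.
$$

List $\lambda_i$ and $\hat\lambda_i$ in decreasing order. Weyl's inequality and (A.3) then give $|\hat\lambda_i^2/\lambda_i^2-1|\le3\beta+\delta^2\le C\eta_1$.

*The noise level.* Let $\mathsf P$ be the orthogonal projection that multiplies each mode $j$ by $\hat{\mathcal P}_j$. By (A.2),

$$
\|\mathsf P\mathcal Z\|_{\rm F}\le\sqrt r\,\|Z_1Q_1(X^{(2)})\|\le C\sqrt{pr}.
$$

Since $(I-\hat{\mathcal P}_j)(U_j+X_j^{(2)})=0$, projecting one mode at a time and using (A.4) gives

$$
\|\mathcal T-\mathsf P\mathcal T\|_{\rm F}\le\sum_j\|(I-\hat{\mathcal P}_j)U_j\Lambda_j\|_{\rm F}\le\sum_j\|X_j^{(2)}\Lambda_j\|_{\rm F}\le C\sqrt{pr}.
$$

Now $\mathcal A-\mathsf P\mathcal A=\mathcal Z-\mathsf P\mathcal Z+(\mathcal T-\mathsf P\mathcal T)$, so $|\hat\sigma-1|\le C\sqrt r/p$.

*Conclusion.* Put $\eta'=\eta_1+\sqrt r/p$, which is at most $6\sqrt c$ on our event. The two estimates above show that

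$$
\hat\mu=\hat\sigma^2\|\hat\Lambda_1^{-1}\|_{\rm F}^2,\qquad\hat\nu=\hat\sigma^2\|\hat\Lambda_1^{-2}\|_{\rm F}
$$

approximate $\mu$ and $\nu$ with relative error at most $C\eta'$. By (A.8), $|S_1|\le C\sqrt{pr}$. Therefore

$$
|\hat S_1-S_1|\le|S_1|\,\Big|\frac\nu{\hat\nu}-1\Big|+\frac{p_1|\hat\mu-\mu|}{\sqrt{2p_1}\,\hat\nu}\le C\sqrt{pr}\,\eta'.
$$

So (A.10) holds for $\hat S_1$, with $\xi$ replaced by $\xi+C\sqrt{pr}\,\eta'$. This variable is again $\mathcal F$-measurable and has mean at most $C\Delta$. The rest of the final step applies unchanged. ∎

### A.3. Proofs of the Supporting Lemmas

**Proof of Lemma 1.** The $d$th singular value of $B$ is at least $1-\beta\ge1/2$. Thus $B$ has full row rank, and its pseudoinverse satisfies $\|B^+\|\le2$. Since $U^\top M=\Lambda B$, the $d$th singular value of $M$ is at least $\lambda/2$.

Let $\hat U,\hat\Sigma,\hat V$ be the leading $d$ singular triplets of $M$. Then $M\hat V=\hat U\hat\Sigma$, and

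$$
\hat V\hat\Sigma^2=M^\top M\hat V=(B^\top\Lambda^2B+W^\top W)\hat V.
$$

Let $\Pi=I-B^+B$ be the orthogonal projector onto $\ker B$. Since $\Pi B^\top=0$, we have $\Pi\hat V=\Pi W^\top W\hat V\hat\Sigma^{-2}$. Hence

$$
\|\Pi v\|\le4\delta^2\|v\|\le\tfrac14\|v\|\qquad\text{for all }v\in\operatorname{range}(\hat V).\tag{A.11}
$$

In particular, $\operatorname{range}(\hat V)$ meets $\ker B$ only in $0$, so $B\hat V$ is invertible. Set $J=\hat V(B\hat V)^{-1}$. Then $BJ=I$, and

$$
U+WJ\Lambda^{-1}=MJ\Lambda^{-1}=\hat U\hat\Sigma(B\hat V)^{-1}\Lambda^{-1}
$$

has the same range as $\hat U$.

To bound $J-V$, use $I=B^+B+\Pi$, $BJ=V^\top V$ and $\Pi B^\top=0$ to write

$$
J-V=B^+(V^\top-B)V+\Pi(B^\top-V)+\Pi J.
$$

By (A.11), $\|\Pi J\|\le4\delta^2(1+\|J-V\|)$. It follows that

$$
\|J-V\|\le3\beta+4\delta^2+\tfrac14\|J-V\|,
$$

and rearranging gives the claim. ∎

**Proof of Lemma 2.** The matrix $Z_j(U_k\otimes U_l)$ is standard Gaussian, and both of its dimensions are at most $p$. By (F1) with $t=2\sqrt p$, the first bound holds for all three modes outside an event of probability $6e^{-2p}$.

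Let $z$ be the maximum of $\langle\mathcal Z,a_1\otimes a_2\otimes a_3\rangle$ over unit vectors $a_j\in\mathbb R^{p_j}$. Let $z'$ be the same maximum over $1/6$-nets of the three spheres, each of size at most $13^p$ by (F2). Moving the three vectors to the nets one at a time gives $z\le z'+z/2$. Therefore

$$
\mathbb P(z>10\sqrt p)\le\mathbb P(z'>5\sqrt p)\le13^{3p}e^{-25p/2}\le e^{-2p}.
$$

For a unit vector $a\in\mathbb R^{p_j}$, contracting mode $j$ of $\mathcal Z$ with $a$ gives a $p_k\times p_l$ matrix $Z(a)$ with $\|Z(a)\|\le z$. The row vector $a^\top Z_j(R_k\otimes R_l)$ lists the entries of $R_k^\top Z(a)R_l$, a matrix of rank at most $r$. Its length is thus at most $\sqrt r\,z\,\|R_k\|\,\|R_l\|$. Maximizing over $a$ proves the second bound. ∎
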